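\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\aut}{\mathrm{Aut}(X,\sigma)}
\newcommand{\grp}{\mathrm{Aut}(X,\sigma)/\langle\sigma\rangle}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[Local finiteness for subshifts of subquadratic complexity]{An elementary proof of local finiteness for transitive subshifts of subquadratic complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that if the word complexity of a transitive subshift $X$ satisfies $\liminf \frac{c_n(X)}{n^2}=0$, then $\grp$ is locally finite. Pavlov and Schmieding reached this conclusion under the stronger assumption $\liminf \frac{\log(c_n(X)/n)}{\log\log\log n}=0$, using the Shalom--Tao version of Gromov's theorem and a periodicity theorem of Cyr and Kra. Our proof uses neither, and consists of two counting arguments on clopen sets. The exponent $2$ is optimal.
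\end{abstract}

\maketitle

\section{Introduction}

A \textbf{subshift} is a closed set $X$ of bi-infinite sequences over a finite alphabet which is preserved by the shift $\sigma$. Its \textbf{word complexity} $c_n(X)$ counts the blocks of length $n$ occurring in these sequences. Its \textbf{automorphisms}, the self-homeomorphisms commuting with $\sigma$, form a countable group $\aut$ in which $\langle\sigma\rangle$ is central.

Slow growth of $c_n(X)$ is known to constrain this group. The results nearest to ours are the following.

\begin{enumerate}
\item $X$ minimal and $\liminf \frac{c_n(X)}{n}<\infty$ $\Longrightarrow$ $\grp$ finite (\cite{CKlinear}, \cite{DDMP})
\item $X$ transitive and $\liminf \frac{c_n(X)}{n^2}=0$ $\Longrightarrow$ all elements of $\grp$ have finite order (\cite{CKquad})
\item $X$ infinite and transitive and $\liminf \frac{\log(c_n(X)/n)}{\log\log\log n}=0$ $\Longrightarrow$ $\grp$ locally finite (\cite[Theorem 1.1]{PS})
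\item If the Gap Conjecture on group growth \cite{Gr} holds: $X$ transitive and either $\liminf \frac{c_n(X)}{n^{1.25}(\log n)^{-0.5}}=0$ or $\frac{c_n(X)}{n^{1.5}(\log n)^{-1}}\to 0$ $\Longrightarrow$ $\grp$ locally finite (\cite[Theorems 1.2 and 1.3]{PS})
\end{enumerate}

Statement (3) is the main theorem of Pavlov and Schmieding. Their proof first bounds the number of automorphisms of a given range. It then applies the quantitative Gromov theorem of Shalom and Tao \cite{ST} to see that finitely generated subgroups are virtually nilpotent. It concludes with (2), which in turn rests on the work of Quas and Zamboni \cite{QZ} toward Nivat's conjecture. Our purpose is to prove (3) without any of these ingredients. The argument turns out to need only the hypothesis of (2).

\begin{theorem}\label{main}
Let $X$ be a transitive subshift with $\liminf \frac{c_n(X)}{n^2}=0$. Then the countable group $\grp$ is locally finite.
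\end{theorem}

The hypothesis of (3) gives $c_n(X)\le n\log\log n$ for infinitely many $n$, and both hypotheses in (4) are also subquadratic. So we obtain the following.

\begin{corollary}
Statements \textup{(2)} and \textup{(3)} hold, and \textup{(4)} holds without the Gap Conjecture.
\end{corollary}

To prove Theorem~\ref{main}, we let automorphisms act on clopen sets, and read the equation $gU=\sigma^aU$ as saying that $g$ moves $U$ at speed $a$. A pigeonhole argument shows that an infinite finitely generated group of automorphisms has a finite index subgroup whose elements all move one suitable set at definite speeds, up to errors having finite orbit (Theorem~\ref{key}). On the other hand, an automorphism which fixes one nonperiodic set and moves another at nonzero speed forces quadratic complexity (Lemma~\ref{speeds}). We apply the first fact twice, once to produce the fixed set and once to produce the moving one. The only results quoted are the Curtis--Hedlund--Lyndon theorem and Schreier's lemma.

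\begin{remark}
Several ideas are borrowed. Cyr and Kra (\cite[Section 3]{CKstretch}, \cite{CKslow}) showed that low complexity yields a word with a long unique extension, and counted its images under automorphisms of small range. The proof of Theorem~\ref{key} adapts that argument. The new point is to run it modulo the clopen sets with finite orbit, which takes the place of minimality in \cite{CKstretch} and of the descending chains of subshifts in \cite{CKslow}. Difference operators, and quadratic lower bounds coming from two directions of periodicity, are used for $\zz^2$-configurations by Kari and Szabados \cite{KS}. We also twice use the observation, familiar from the Morse--Hedlund theorem \cite{MH}, that certain increasing chains stop forever once they pause.
\end{remark}

\section{Definitions/preliminaries}

\subsection{Symbolic dynamics}

Fix a finite set $\mathcal{A}$, give $\mathcal{A}^{\zz}$ the product topology, and put $(\sigma x)(i)=x(i+1)$.

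\begin{definition}
A \textbf{subshift} is a closed set $X\subset\mathcal{A}^{\zz}$ with $\sigma X=X$. It is \textbf{transitive} if $\{\sigma^i x: i\in\zz\}$ is dense in $X$ for some $x\in X$.
\end{definition}

\begin{definition}
For $n\ge 0$, let $\PP_n$ be the partition of $X$ in which two points share a \textbf{cell} when they agree on $[-n,n]$.
\end{definition}

Cells of partitions are always nonempty, so $|\PP_n|=c_{2n+1}(X)$. By compactness, every clopen subset of $X$ is a union of cells of some $\PP_n$.

\begin{definition}
An automorphism $\phi$ has \textbf{range} $t$ if $(\phi x)(0)$ depends only on the restriction of $x$ to $[-t,t]$.
\end{definition}

The Curtis--Hedlund--Lyndon theorem \cite{H} says that every automorphism has some range; in particular $\aut$ is countable. Ranges add under composition.

\begin{lemma}\label{between}
If $\phi$ and $\phi^{-1}$ have range $t\le n$, then $\phi^{-1}\PP_n$ is coarser than $\PP_{n+t}$ and finer than $\PP_{n-t}$.
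\end{lemma}

\begin{proof}
If $x,y$ agree on $[-n-t,n+t]$, then $\phi x,\phi y$ agree on $[-n,n]$. If $\phi x,\phi y$ agree on $[-n,n]$, then $x,y$ agree on $[-n+t,n-t]$.
\end{proof}

\begin{definition}
A clopen set $U\subset X$ is \textbf{periodic} if $\sigma^pU=U$ for some $p\ge1$.
\end{definition}

\subsection{Group theory}

A group is \textbf{locally finite} if each of its finite subsets generates a finite subgroup. We use without comment Schreier's lemma that a finite index subgroup of a finitely generated group is finitely generated (see \cite{R}).

The clopen subsets of $X$ form a vector space over $\zz/2\zz$ under symmetric difference, which we write as $U+V$. The group $\aut$ acts linearly on this space.

\begin{definition}
Let $H$ be a subgroup of $\aut$. A clopen set $U$ is \textbf{$H$-finite} if its orbit $\{hU:h\in H\}$ is finite, and \textbf{$H$-infinite} otherwise. We write $U\equiv_H V$ if $U+V$ is $H$-finite.
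\end{definition}

The $H$-finite sets form a subspace, which is invariant under $H$ and, since $\sigma$ is central, under $\langle\sigma\rangle$. Thus $\equiv_H$ is congruence modulo this subspace, and both $H$ and $\langle\sigma\rangle$ act on the $\equiv_H$-classes.

\section{$\aut$ in the subquadratic setting}

Throughout this section, $X$ satisfies the hypotheses of Theorem~\ref{main}. Since $c_n(X)$ is nondecreasing, we have
\begin{equation}\label{subquad}
\liminf_{n\to\infty} |\PP_n|/n^2=0.
\end{equation}
We begin with two observations about sets with infinite orbit.

\begin{lemma}\label{basic}
Let $H\le\aut$ be finitely generated and let $U$ be $H$-infinite.
\begin{enumerate}
\item For every integer $p\ne0$, the set $U+\sigma^pU$ is $H$-infinite. In particular, $U$ is not periodic.
\item Every finite index subgroup $K\le H$ contains some $g$ with $gU\not\equiv_H U$.
\end{enumerate}
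\end{lemma}

\begin{proof}
(1) Let $x$ have dense orbit. A $\sigma^p$-invariant clopen set is determined by which of $x,\sigma x,\dots,\sigma^{|p|-1}x$ it contains. So the linear map $V\mapsto V+\sigma^pV$ has finite kernel, and is finite-to-one. It sends the $H$-orbit of $U$ onto that of $U+\sigma^pU$.

(2) Suppose not, and let $g_1,\dots,g_m$ generate $K$. The sets $g_iU+U$ are $H$-finite, so their $H$-orbits span a finite $H$-invariant subspace $M$. Each $g_i$ preserves the finite coset $U+M$. Hence $U$ is $K$-finite, and therefore $H$-finite, a contradiction.
\end{proof}

The following is our main tool.

\begin{theorem}\label{key}
Let $H\le\aut$ be infinite and finitely generated. Then there are an $H$-infinite set $U$ and a finite index subgroup $K\le H$ such that every $g\in K$ satisfies $gU\equiv_H\sigma^{a(g)}U$ for some $a(g)\in\zz$.
\end{theorem}

\begin{proof}
Let $S=S^{-1}$ be a finite generating set of $H$ containing the identity, and let $k\ge1$ be a common range for its elements. Let $w(n)$ be the number of $H$-infinite cells of $\PP_n$. Since a disjoint union is a sum, each $H$-infinite cell of $\PP_m$ contains an $H$-infinite cell of $\PP_n$ for every $n\ge m$. In particular $w$ is nondecreasing. Also $w(0)\ge1$, because $H$ is infinite and an automorphism $h$ is determined by the sets $h^{-1}C$ for $C\in\PP_0$.

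\smallskip
\noindent\textbf{Choice of $U$.}
By (\ref{subquad}), there is a least positive integer $N$ with $w(N)\le(\frac{N}{28k})^2$. Since $w(N)\ge1$, we have $N\ge28k$. Put $r=\lceil \frac{N}{28k}\rceil$ and $t=2kr$, so that $w(N)\le r^2$ and $0<t\le N/7$. By minimality of $N$,
\[
w(N-2t)>\Big(\frac{N-2t}{28k}\Big)^2\ge\frac{25}{49}\Big(\frac{N}{28k}\Big)^2>\frac{w(N)}{2}.
\]
So some cell $C$ of $\PP_{N-2t}$ contains exactly one $H$-infinite cell of $\PP_N$. Call the latter cell $U$.

\smallskip
\noindent\textbf{Images of $U$.}
Let $\phi=\sigma^jg$, where $0\le j<r$ and $g\in S^r$. Both $\phi$ and $\phi^{-1}$ have range $t$. By Lemma~\ref{between}, there is $D\in\PP_{N-t}$ with
\[
U\subset\phi^{-1}D\subset C,
\]
and $\phi^{-1}D$ is a union of cells of $\PP_N$. All of these cells other than $U$ are $H$-finite. Hence $U\equiv_H\phi^{-1}D$, so $\phi U\equiv_H D$ and $D$ is $H$-infinite. As $\phi$ varies, the sets $\phi U$ therefore lie in at most $w(N-t)\le r^2$ classes of $\equiv_H$.

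\smallskip
\noindent\textbf{Choice of $K$.}
The group $H$ permutes the $\langle\sigma\rangle$-orbits of $\equiv_H$-classes. Let $\omega$ be the orbit containing the class of $U$. For each $g\in S^r$, Lemma~\ref{basic}(1) shows that the sets $\sigma^jgU$ with $0\le j<r$ represent $r$ different classes in $g\omega$. Distinct orbits are disjoint, so $r\,|S^r\omega|\le r^2$. The $r+1$ nonempty sets
\[
\{\omega\}\subset S\omega\subset\dots\subset S^r\omega
\]
thus have size at most $r$, and so $S^i\omega=S^{i+1}\omega$ for some $i$. This finite set is $H$-invariant. Hence the stabilizer $K$ of $\omega$ has finite index in $H$, as required.
\end{proof}

We also need to know that two different speeds cannot coexist.

\begin{lemma}\label{speeds}
Let $g\in\aut$, and let $U,W$ be clopen sets with $gU=U$ and $gW=\sigma^aW$, where $a\ne0$. Then $U$ or $W$ is periodic.
\end{lemma}

\begin{proof}
Suppose neither is. Let $\mathcal{U}_n$ be the partition generated by $U,\sigma U,\dots,\sigma^{n-1}U$, and define $\mathcal{W}_n$ from $W$ in the same way. If $\mathcal{U}_{n+1}=\mathcal{U}_n$, then $\sigma$ maps the finite Boolean algebra generated by $\mathcal{U}_n$ into itself, making $U$ periodic. So $|\mathcal{U}_n|\ge n$ for all $n\ge1$, and likewise $|\mathcal{W}_n|\ge n$.

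Take $A\in\mathcal{U}_n$ and $B\in\mathcal{W}_n$; then $gA=A$ and $gB=\sigma^aB$. By transitivity, $A\cap\sigma^jB\ne\emptyset$ for some $j\in\zz$. Since $g^m(A\cap\sigma^jB)=A\cap\sigma^{j+am}B$ for all $m\in\zz$, we may take $0\le j<|a|$. Thus a single $j$ works for at least $n^2/|a|$ pairs $(A,B)$, and the corresponding sets $A\cap\sigma^jB$ are nonempty and pairwise disjoint.

Fix $\ell$ such that $U$ and $W$ are unions of cells of $\PP_\ell$. Each of these sets $A\cap\sigma^jB$ is then a union of cells of $\PP_{n+\ell+|a|}$. So $|\PP_{n+\ell+|a|}|\ge n^2/|a|$ for every $n$, contradicting (\ref{subquad}).
\end{proof}

It remains to combine these results. Each time Theorem~\ref{key} is applied, we remove its error terms by taking a difference.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G\le\aut$ be finitely generated and contain $\sigma$. We must show that $G/\langle\sigma\rangle$ is finite, and may assume that $G$ is infinite.

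Apply Theorem~\ref{key} to $G$, obtaining $U$ and $K$. Let $g_1,\dots,g_m$ generate $K$, and put $h_i=\sigma^{-a(g_i)}g_i$ and $H=\langle h_1,\dots,h_m\rangle$. The groups $H$ and $K$ have the same image in $G/\langle\sigma\rangle$, and this image has finite index. So it suffices to show that $H$ is finite.

The sets $E_i=h_iU+U$ are $G$-finite and $\sigma\in G$, so some $\sigma^p$ with $p\ge1$ fixes all of them. Put $U_0=U+\sigma^pU$. Then
\[
h_iU_0+U_0=E_i+\sigma^pE_i=\emptyset,
\]
so every element of $H$ fixes $U_0$. By Lemma~\ref{basic}(1), $U_0$ is $G$-infinite, and hence not periodic.

Suppose that $H$ is infinite. Theorem~\ref{key} and Lemma~\ref{basic}(2), applied to $H$, give an $H$-infinite set $W$, an element $g\in H$ and an integer $a\ne0$ such that $E=gW+\sigma^aW$ is $H$-finite. Choose $q\ge1$ with $g^qE=E$, and put $W_0=W+g^qW$. Then
\[
gW_0+\sigma^aW_0=E+g^qE=\emptyset.
\]
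Iterating $gW\equiv_H\sigma^aW$ gives $W_0\equiv_H W+\sigma^{aq}W$. So by Lemma~\ref{basic}(1), $W_0$ is $H$-infinite, and hence not periodic.

We now have $gU_0=U_0$ and $gW_0=\sigma^aW_0$ with neither set periodic, contradicting Lemma~\ref{speeds}. Therefore $H$ is finite.
\end{proof}

\begin{remark}
A standard example (compare \cite{DDMP}) shows that Theorem~\ref{main} fails for quadratic complexity. Let $X$ be the product of two Sturmian subshifts with slopes $\alpha,\beta$, where $1,\alpha,\beta$ are rationally independent. Then $X$ is minimal and $c_n(X)=(n+1)^2$, but $\sigma\times\mathrm{id}$ has infinite order in $\grp$.
\end{remark}

\begin{remark}
By a separate construction, which we do not revisit, Pavlov and Schmieding realize every countable locally finite group as $\grp$ for a minimal $X$ with, for instance, $c_n(X)=o(n\log n)$ \cite[Theorem 1.5]{PS}. With Theorem~\ref{main}, it follows that a group occurs as $\grp$ for a transitive subshift with $\liminf c_n(X)/n^2=0$ if and only if it is countable and locally finite.
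\end{remark}

\begin{thebibliography}{10}

\bibitem{CKlinear}
Van Cyr and Bryna Kra.
\newblock The automorphism group of a shift of linear growth: beyond transitivity.
\newblock {\em Forum Math. Sigma}, 3:Paper No. e5, 2015.

\bibitem{CKstretch}
Van Cyr and Bryna Kra.
\newblock The automorphism group of a minimal shift of stretched exponential growth.
\newblock {\em J. Mod. Dyn.}, 10:483--495, 2016.

\bibitem{CKquad}
Van Cyr and Bryna Kra.
\newblock The automorphism group of a shift of subquadratic growth.
\newblock {\em Proc. Amer. Math. Soc.}, 144(2):613--621, 2016.

\bibitem{CKslow}
Van Cyr and Bryna Kra.
\newblock The automorphism group of a shift of slow growth is amenable.
\newblock {\em Ergodic Theory Dynam. Systems}, 40(7):1788--1804, 2020.

\bibitem{DDMP}
Sebasti\'{a}n Donoso, Fabien Durand, Alejandro Maass, and Samuel Petite.
\newblock On automorphism groups of low complexity subshifts.
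\newblock {\em Ergodic Theory Dynam. Systems}, 36(1):64--95, 2016.

\bibitem{Gr}
Rostislav Grigorchuk.
\newblock On the gap conjecture concerning group growth.
\newblock {\em Bull. Math. Sci.}, 4(1):113--128, 2014.

\bibitem{H}
Gustav~A. Hedlund.
\newblock Endomorphisms and automorphisms of the shift dynamical system.
\newblock {\em Math. Systems Theory}, 3:320--375, 1969.

\bibitem{KS}
Jarkko Kari and Michal Szabados.
\newblock An algebraic geometric approach to {N}ivat's conjecture.
\newblock {\em Inform. and Comput.}, 271:104481, 2020.

\bibitem{MH}
Marston Morse and Gustav~A. Hedlund.
\newblock Symbolic dynamics.
\newblock {\em Amer. J. Math.}, 60(4):815--866, 1938.

\bibitem{PS}
Ronnie Pavlov and Scott Schmieding.
\newblock Local finiteness and automorphism groups of low complexity subshifts.
\newblock {\em Ergodic Theory Dynam. Systems}, 43:1980--2001, 2023.
\newblock Theorem numbers refer to arXiv:2107.06062.

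\bibitem{QZ}
Anthony Quas and Luca Zamboni.
\newblock Periodicity and local complexity.
\newblock {\em Theoret. Comput. Sci.}, 319:229--240, 2004.

\bibitem{R}
Derek J.~S. Robinson.
\newblock {\em A course in the theory of groups}.
\newblock Springer-Verlag, New York, second edition, 1996.

\bibitem{ST}
Yehuda Shalom and Terence Tao.
\newblock A finitary version of {G}romov's polynomial growth theorem.
\newblock {\em Geom. Funct. Anal.}, 20(6):1502--1547, 2010.

\end{thebibliography}

\end{document}
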